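# A sliding calculus for combed manifolds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Petronio presented combed 3-manifolds with concave boundary by branched spines, modulo sliding 2–3 moves and the snake move. We prove the corresponding theorem in every dimension n ≥ 4, with moves that never change the number of vertices. We also show that their auxiliary puncture is unnecessary whenever the field is somewhere tangent to the boundary.

## 1. Introduction

### Previous results

Benedetti and Petronio [BP98, Theorem 3.2; BP01] consider compact oriented 3-manifolds with a homotopy class of nowhere-zero fields concave along the boundary. They show that these correspond to branched standard spines of the punctured manifold, modulo sliding moves. This extends the closed case [BP97], which builds on ideas of Ishii. Dually, a branched spine is an ordered ideal triangulation.

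Petronio [Pe] later allowed arbitrary generic tangency. Benedetti [Be] developed the theory for ideal triangulations and for surfaces. Muramatsu, Suzuki and Taguchi [MST] reduced the sixteen sliding 2–3 moves to one, together with 0–2 moves. Garoufalidis, Kashaev and Suzuki [GKS] deduced an ordered calculus for closed 3-manifolds.

All of this is in dimension at most three. In higher dimensions, Pachner's theorem [Pa] ignores vector fields and changes the number of vertices. I know of no earlier calculus for combed manifolds of dimension n ≥ 4.

### Triangulations and moves

An *ordered complex* consists of finitely many *top simplices* of the same dimension, each with totally ordered vertices. Their codimension-one faces (*facets*) are glued in pairs by order-preserving maps. Loops and multiple faces are allowed, and links are formed from corners of top simplices. A vertex of a simplex is *middle* if it is neither first nor last.

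The *pattern* of a function f is the triple ({f≤0}, {f=0}, {f≥0}). It is *standard* if it is PL homeomorphic to a sphere split into hemispheres by its equator. If f is affine on simplices, the PL type of its pattern depends only on the signs at the vertices. The link of a vertex has a pattern: give incoming edges the value −1 and outgoing edges the value +1.

A *triangulation* is a connected ordered n-complex in which faces of positive dimension have PL spheres as links. Each vertex is declared *ideal* or *material*, and material vertices must have standard pattern. Removing open cone neighbourhoods of the ideal vertices leaves a compact manifold M.

Juxtaposition denotes the join of simplices. Let AB be an ordered (n+1)-simplex, with A and B nonempty. The Pachner move κ(A,B) replaces A∗∂B by ∂A∗B.

* The move is **sliding** if A and B *interlace*, that is, neither lies entirely below the other.
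* It is **inner** if |A|,|B| ≥ 2. Other moves create or delete one material vertex.

Let p be a middle vertex of a facet Rp. Take two copies σ, σ′ of Rpp′, where p′ is consecutive to p, and glue them along all facets containing pp′. Glue the facets Rp and Rp′ of σ′ to each other. The **snake move** cuts the given facet open and glues its two sides, in either way, to the facets Rp and Rp′ of σ.

Write T ≈ T′ for the equivalence generated by sliding moves. Write T ∼ T′ for the equivalence generated by inner sliding moves and snake moves.

### Combings

Let X be M with each boundary component coned off, Σ the set of cone points, and X° = X∖Σ. A PL function is *regular* at a point if it is a coordinate of a PL chart there. A *combing* is a pair (g,γ) as follows.

* g is a germ along Σ of a PL function, zero on Σ and regular off Σ.
* γ is a continuous field of paths γ_p in X°, with γ_p(0)=p and γ_p(s)≠p for s>0.
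* Near Σ the paths ascend: g(γ_p(s))>g(p) for s>0.

In a homotopy of combings, g stays affine on the simplices of a fixed subdivision. *Isomorphism* is generated by homotopy and PL homeomorphism.

This is the PL form of the usual notion. On a smooth manifold, shortening paths and using the exponential map identifies path fields with nowhere-zero vector fields up to homotopy, also relatively [Na]. The germ g gives ∂M a pattern, whose zero set we call Γ. Up to homotopy, an ascending field points outwards over g<0, inwards over g>0, and crosses Γ from the first region to the second. This is concavity.

Every triangulation carries a combing, defined in §3. Away from material vertices it is the flow of ∑_{i<j} t_i t_j(e_j−e_i) in barycentric coordinates, as in dimension three.

### Results

Manifolds are compact, connected, PL and smoothable. Smoothability is automatic for n ≤ 7. Orientability is not assumed.

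**Theorem A.** *Let n ≥ 4.*

1. *A combed n-manifold is carried by a triangulation with exactly r material vertices if and only if r ≥ 1 or Γ ≠ ∅.*
2. *Triangulations T, T′ with equally many material vertices carry isomorphic combed manifolds if and only if T ∼ T′.*

In particular, closed combed n-manifolds correspond bijectively to one-vertex triangulations modulo finitely many local moves. For n ≤ 6 this classifies closed smooth manifolds with a nowhere-zero field, up to diffeomorphism and homotopy [HM]. For n=4 the moves are thirteen 2–4 moves, nine 3–3 moves, and the snakes.

**Theorem B.** *Let n ≥ 3. Every combed n-manifold is carried by a simplicial triangulation. Two triangulations carry isomorphic combed manifolds if and only if T ≈ T′.*

For n=3, Theorem A with r=1 is the theorem of Benedetti and Petronio. Section 7 adds the case r=0 in that dimension.

### Tools and credits

Besides basic PL topology, we use the following results.

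* **(T1)** Some iterated barycentric subdivision of any PL sphere is polytopal [AI]. It is then shellable starting from any top simplex [BM].
* **(T2)** Simplicial triangulations of a PL manifold that agree on the boundary are related by interior simplicial Pachner moves [Ca].
* **(T3)** A proper PL submersion is a PL bundle [KS, Essay II].
* **(T4)** A smoothing of a PL ball is a standard disc [HM]. A smooth codimension-zero disc in a sphere is isotopic to a hemisphere [Pal].
* **(T5)** If finitely many events have probability at most 1/(4d), and each is independent of all but d others, then with positive probability none occurs [EL].

Lemma 2 adapts the proof of Pachner's theorem in [Li]. Lemma 3 uses incremental flipping [ES]. Lemma 9 is modelled on Thurston's jiggling [Th]. The tethers of §5 are inspired by Matveev's arches [Ma] and by dipoles [FG].

## 2. Combinatorial lemmas

A *model* is an ordered complex with some facets unglued. It *occurs* in T if its top simplices are distinct top simplices of T, glued as in the model. Moves in a model can be performed wherever it occurs, whatever the other identifications. Replacements of models sharing no top simplex commute.

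A *clone* of a vertex p is a new vertex placed just above or just below p, which compares with all other vertices as p does.

**Lemma 1.** *Let n ≥ 3.*

(a) *Let uCD be an ordered (n+1)-simplex with C and D interlacing. Call two copies of CD glued along ∂C∗D a pillow. The sliding moves κ(uC,D), κ(uD,C) attach this pillow to u∗C∗∂D along C∗∂D.*

(b) *A snake move is a composite of sliding moves.*

(c) *Let uF be a top simplex. Insert d into its order strictly between the first and last vertices of F. A snake at F and the inner sliding move κ(F,ud) replace uF by ud∗∂F together with the simplex σ′.*

*Proof.* (a) The first move gives CD ∪ u∗∂C∗D. The second replaces u∗∂C∗D by CD ∪ u∗C∗∂D.

(b) Apply (a) with D one new vertex u just above p. This inserts a "bubble", two copies of uRp, in the facet Rp. Regard these as an occurrence of u∗R∗∂(pp′), and apply (a) with C=R, D=pp′. Removing the bubble leaves the snake.

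(c) As |F| ≥ 3, one neighbour p of d in the order on dF is middle in F. Use the snake at p, placed so that σ=dF is adjacent to uF. ∎

We call (c) a *finger*. In the link of u it subdivides F at a new vertex d. In the triangulation itself, d is identified with p.

Let Λ be a shellable simplicial sphere, possibly empty, and let bA∗Λ be ordered. Write each top simplex of Λ as F=F′F″, where F″ consists of those w for which F−w lies in an earlier top simplex. In shelling order, the moves

κ(AF′, bF″)  (1)

turn A∗Λ into b∗∂A∗Λ.

**Lemma 2.** *Let Λ be an ordered complex that is a PL sphere. Let bA∗Λ be ordered, with b strictly between the first and last vertices of A. Then A∗Λ ≈ b∗∂A∗Λ.*

*No old vertex is deleted, and all auxiliary vertices are clones. Each simplex that appears is spanned by distinct new vertices and vertices of one old simplex. Simplicial complexes stay simplicial.*

*Proof.* Write Λ=Λ₁∗Λ₂ with Λ₁ a shellable sphere, initially empty, and induct on dim Λ₂. If Λ₂ is shellable, for instance of dimension at most 0, use (1). Those moves are sliding because b interlaces with A.

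Otherwise, two barycentric subdivisions make Λ₂ simplicial, and further ones make it shellable by (T1). Perform them as stellar subdivisions in decreasing dimension. Each face C, at its turn, occurs at most once in any top simplex, so its star is a join model.

For one such C, let d be a clone just above its first vertex. The following two procedures have the same result:

* subdivide AC at d, then A at b;
* subdivide A at b, then bC at d.

The links of AC and bC are Λ₁∗lk(C,Λ₂) and ∂A∗Λ₁∗lk(C,Λ₂). So both subdivisions at d are covered by induction. We may therefore replace Λ₂ by its subdivision, and eventually by a shellable sphere. The additional assertions hold for (1) and pass through the induction. ∎

A subdivision of a simplicial complex K is *coherent* if its cells are the domains of linearity of a function that is convex on each simplex of K. Coherence is transitive. Barycentric subdivisions and cuts by hyperplanes are coherent.

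Two simplicial structures on a polyhedron have a common simplicial subdivision coherent over both, refining any given third. Indeed, cut each by enough hyperplanes to refine a common subdivision, superimpose, and subdivide barycentrically.

**Lemma 3.** *Let S be a coherent simplicial subdivision of a simplicial complex K whose positive-dimensional faces have PL sphere links. Let both be ordered. For each simplex τ of K, with first vertex τ₀, and each top simplex σ of S|τ, suppose there is an affine function f_σ on τ such that:*

* *f_σ induces the order on σ;*
* *f_σ>f_σ(τ₀) on σ∖{τ₀}, and on all of τ∖{τ₀} if τ₀∈σ.*

*Then S ≈ K through simplicial complexes, without deleting vertices of K.*

*Proof.* In decreasing order of dimension, we replace each S|τ by a cone z_τ∗(S|∂τ). Put z_τ above τ₀ and below the other vertices of S|τ. Put z_ρ<z_τ when ρ properly contains τ. This orders all simplices involved. The result is an ordered barycentric subdivision independent of S. Since S=K also satisfies the hypothesis, it suffices to realise one replacement.

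Choose z=z_τ generically in the interior of τ, very near τ₀. Write the convex function as max ψ_σ with ψ_σ affine. Process the σ in decreasing order of ψ_σ(z), each time coning the boundary of the processed region from z.

Write σ=AB, where z has positive barycentric coordinates on A and negative ones on B. By convexity, the neighbours across the facets opposite B have been processed, and those opposite A have not. Thus processing σ is the move κ(A,zB) inside τ. The function f_σ induces the order on zσ, and the convex hulls of A and zB meet. So A and zB interlace.

In the whole complex this move is joined with the subdivided link of τ. If A or zB is a single vertex, apply Lemma 2 or its inverse. Otherwise subdivide A, and then undo a subdivision of zB, using a clone just above the larger of their first vertices. ∎

**Lemma 4.** *Let a be an interior vertex of an ordered simplicial PL manifold, with link Λ, and let aa′∗Λ be ordered. One can change a∗Λ to a′∗Λ by sliding moves as in Lemma 2, together with moves κ(C,D) having a∈C and a′∈D. Only one of the latter has D={a′}, and its C can contain any prescribed neighbour of a.*

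*Proof.* Make Λ polytopal by subdividing faces aC, with dim C ≥ 1, at clones just above the first vertex of C. Apply (1) with A={a} and b=a′, starting at a top simplex containing the prescribed neighbour. Then undo the subdivisions with a′ in place of a. ∎

A *signed sphere* is an ordered PL sphere with vertex signs in {−,0,+}, weakly increasing along edges, and with no edge having both ends 0. The signs give it a pattern. Clones inherit signs, except that a clone just above a 0-vertex is positive.

Consider moves κ(C,D) for which the signs weakly increase on CD and no 0-vertices are created, deleted or joined. Such a move is *admissible* if either

* it is sliding; or
* |D| ≥ 2, and there are c∈C, d∈D that are both positive with d<c, or both negative with c<d.

If y is inserted between the negative and positive vertices, then κ(yC,D) is sliding in both cases.

**Lemma 5.** *Let L be a simplicial signed m-sphere with standard pattern. Suppose either that m ≥ 1 and there are no 0-vertices, or that m ≥ 2 and there are exactly two, x and x′. Admissible moves through simplicial complexes turn L into L₀=∂E or L₀=∂(xx′)∗∂E, respectively. Here E is an ordered simplex with vertices of both signs.*

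*Proof.* Call a function h on the vertices *good* if:

* it has the given signs and is injective off the 0-vertices;
* every positive vertex has a neighbour with smaller h;
* every negative vertex has a neighbour with larger h.

We can change the order to that of any good h. Process the positive vertices a in increasing order of h. By Lemma 4, replace a by a′, placed above the nonpositive and processed vertices, and below a and the unprocessed ones. Prescribe a neighbour with smaller h, so that the move creating a′ is sliding. The other moves are admissible because a′<a. Treat the negative vertices symmetrically.

A good h exists: order the vertices of each sign by their graph distance from the remaining vertices. So assume that h orders L. Order L₀ by a function h₀ with the right signs, injective off the 0-vertices.

Identify L with L₀ by a PL homeomorphism matching the patterns. It can also match x and x′, since they lie on an equator of positive dimension. Choose a common coherent subdivision S. Perturb h and h₀ at its vertices other than x, x′, making the values there nonzero and distinct, with the same signs for both functions.

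Lemma 3 gives L ≈ (S,h) and (S,h₀) ≈ L₀, where z_τ is signed as a clone above τ₀. The perturbed h₀ is good on S. Indeed, h₀ has a strictly descending direction at every nonnegative point of L₀, and a strictly ascending one at every nonpositive point. The first part of the proof now changes (S,h) into (S,h₀). ∎

**Lemma 6.** *Let e be an edge of a simplicial triangulation K, with n ≥ 3, whose endpoints are consecutive in every simplex containing e. Sign the vertices of its link according to their side of e. If this pattern is standard, then reversing e is a composite of sliding moves. No loops appear and no vertex of K is deleted.*

*Proof.* Apply Lemma 5 to the link, lifting each κ(C,D) to κ(eC,D). Do this for both orientations of e. The results differ only on e∗∂E, and the sliding move κ(e,E) makes them equal. ∎

## 3. Forms and the combing of a triangulation

We use two facts repeatedly.

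First, let f be the last coordinate of a PL chart, and let f′−f be PL with small Lipschitz constant. Then f′ increases strictly on vertical lines, so it can replace f in the chart.

Second, a germ that is affine on simplices and nonconstant on the carrier of its base point is regular. This is because a neighbourhood is the product of the carrier and a cone.

**Lemma 7.** (a) *A PL germ vanishing at a manifold point is regular there if and only if its pattern on the link is standard.*

(b) *Let f_t be a path of germs vanishing at a cone point, affine on the simplices of a fixed subdivision and regular off that point. Their patterns on the link are PL homeomorphic.*

*Proof.* (a) Necessity is invariance of links. For sufficiency, induct on the dimension, dimension one being clear. On the link L, the function f is regular along its zero set by induction. By (T3) it is a product over some [−δ,δ].

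The set cone(L)∩{|f|≤δ} is a cone. Its boundary consists of equator×[−δ,δ] and two balls at the levels ±δ. Map this boundary to that of a cube, preserving levels, and extend conically.

(b) A pattern is standard exactly when its suspension is. Hence f_t|L is regular along its zero set. For t near t₀, it is regular over a fixed [−δ,δ]. Choose a level in (−δ,δ) that is not a vertex value at t₀. The splitting at that level has constant combinatorial type near t₀. By (T3) it is homeomorphic to the splitting at 0. ∎

A *form* α on X is a family of continuous 1-forms on the closed simplices of some subdivision, compatible on faces. Its values at p fit together into a PL germ α_p vanishing at p. Call α *regular* if α_p is regular at p for every p∈X°, and α_x is regular off x for every x∈Σ. Paths of forms use a fixed subdivision.

**Stability.** Given a compact family of regular forms, all uniformly close forms, on arbitrary subdivisions, are regular. To see this, apply the first fact in finitely many charts away from Σ. Near x∈Σ, use finitely many charts for α_x covering a link, together with their dilates.

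A regular form determines a combing up to homotopy. Take g=α_x near x∈Σ. Choose a fine partition of unity λ_a supported near points p_a, and put

h_p = ∑ λ_a(p) α_{p_a},

arranging that h_p=g near Σ. Require h_p(γ_p(s))>h_p(p) for s>0.

By the first fact, the h_p are locally the last coordinates of charts depending continuously on p. In these charts the requirement is convex, and vertical segments satisfy it. Shortening paths and patching chart by chart gives such path fields, also relatively and with parameters. Two sufficiently fine choices of h are joined linearly. So the combing depends only on the homotopy class of α among regular forms.

We also need a **lifting property**: a homotopy g_t of the boundary germ lifts to combings, with parameters, and to regular forms. For combings, construct g_t-ascending fields γ^t near Σ extending γ. Then use γ_p^{tχ(p)}, where χ is a cutoff equal to 1 near Σ. For forms, first arrange α=dg₀ near Σ by stability, and then use dg_{tχ(p)} at p.

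For a 1-cochain c on a triangulation, its Whitney form is

W(c) = ∑_{i<j} c_{ij}(t_i dt_j − t_j dt_i).

It satisfies W(δf)=df. Suppose that c is positive on all oriented edges. The germ at p, extended affinely, has the value ∑_i p_i c_{ij} at vertex j. If p is not a vertex, this value is positive at the last vertex of the carrier of p. If p is a vertex, the germ has the pattern of p and nonzero slope on every edge at p.

So W(c) is regular, and all such forms are joined linearly. **The combing of T is that of α_T=W(1).**

**Lemma 8.** *Sliding moves preserve the vertex patterns and the isomorphism class of the combing. New vertices have standard pattern.*

*Proof.* Consider κ(A,B), from T to T′, with |A| ≥ 2. A new vertex has link ∂A with both signs, which is standard.

Choose an affine function f increasing along the vertices of AB. By interlacing, there are interior points of A and B with equal values of f. Project along the line joining them. Both models become triangulations of one convex polytope Q, on which f is affine. Their common subdivision is m∗∂A∗∂B, where m is the image of the two points.

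For c on the segment from 1 to δf, put ω_{c,t}=(1−t)W_T(c)+tW_{T′}(c) on Q. We claim that these forms are regular at all interior points of a fixed neighbourhood U of ∂Q. Near a non-vertex point of ∂Q this follows from the nonzero slope along its carrier.

Consider the germ at a vertex u of Q, say u∈A. Off the ray um, it has nonzero slope along an edge of ∂Q in the carrier. Its slope along um is a nontrivial nonnegative combination of the numbers c(u,w), for w∈(A−u)∪B. If this slope vanishes, both signs occur among these numbers.

By interlacing, A−u and B have members on the same side of u. So one of these two sets then contains both signs. The link of um is ∂(A−u)∗∂B, and the germ is a sum of functions on the cones over the two factors. One summand is regular, hence so is the sum. Thus the germ is regular off u. Compactness and dilation prove the claim.

Now let c depend on p∈Q, with c(p)=1 near ∂Q and c(p)=δf outside U. Extend ω_{c(p),t} by α_T outside Q. These forms are regular off the vertices, and their vertex germs are regular off the vertices. By Lemma 7 the patterns are constant and the forms are regular. The two ends are joined linearly to α_T and α_{T′}, through pointwise positive cochains. ∎

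## 4. Proof of Theorem B

Number the vertices of a simplicial complex S. Its *edgewise subdivision* S_N is obtained by cutting wherever a sum of consecutive barycentric coordinates lies in ℤ/N. It is coherent. As N varies, it has bounded vertex degrees and finitely many simplex shapes up to scale.

**Lemma 9.** *Let α^t, for 0≤t≤1, be a piecewise linear path of forms on S, and let η>0. For large N there is a function u on the vertices of S_N such that the cochains b^t(e)=∫_e α^t+δu(e) have the following properties.*

1. *W(b^t) is uniformly within η of α^t.*
2. *Except at finitely many interior times, the signs of b^t order S_N.*
3. *At an exceptional time, exactly one edge e has value zero. In each triangle containing e, the third vertex lies on the same side of both endpoints.*
4. *For t=0,1, the order on each simplex is induced by an affine function whose differential is within η of α^t.*

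*Proof.* On each simplex of S_N, the form α^t is within o(1) of a constant form, uniformly in t. Whitney interpolation reproduces constant forms. Hence property 1 holds if |u|≤ε/N, for a small fixed ε. Also δb^t=o(1/N).

Choose the values of Nu independently and uniformly in [−ε,ε]. Let c>0. Call a triangle *bad* if, for some t, all its edges have |Nb^t|<c. Call an edge *bad* if it has |Nb^t|<c at t=0 or t=1.

For two edges of a triangle, the values N∫α^t trace a plane curve of bounded length. Its c-neighbourhood has area O(c). So each bad event has probability O(c/ε²), uniformly in N. Each is independent of all but boundedly many others. By (T5), for a small c independent of N, with positive probability nothing is bad. Almost surely, also, each edge vanishes at finitely many times and no two vanish together.

Every triangle now has an edge with |b^t| ≥ c/N, while δb^t=o(1/N). This excludes cyclic triangles and gives properties 2 and 3. For property 4, freeze α^t at a point of the simplex and add du. The resulting increments differ from b^t by o(1/N), so they have the same signs. ∎

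**Proposition 10.** *Let K, K′ be simplicial triangulations of X, with α_K and α_{K′} homotopic through regular forms. Then K ≈ K′ without loops and without deleting common vertices.*

*Proof.* By stability the path may be taken piecewise linear. Let it be defined on a subdivision S coherent over both K and K′. Apply Lemma 9 with η small, so that every W(b^t) is regular.

At an exceptional time, the germ at the midpoint of e is constant along e. Its pattern is the suspension of the pattern on lk(e). So the latter is standard, and Lemma 6 realises the change of order.

On a simplex τ of K we have (α_K)_q(q−τ₀)=1−q₀, where q₀ is the barycentric coordinate of q at τ₀. This is at least a constant times |q−τ₀|. So property 4 gives the hypothesis of Lemma 3 at t=0, and likewise at t=1. ∎

**Proposition 11.** *Every combing is homotopic to that of a regular form. Regular forms with homotopic combings are homotopic through regular forms.*

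*Proof.* Fix a smoothing of X°, a product on the ends. Use subdivisions whose simplices are smoothly embedded off Σ. At each p∈X° their derivatives fit together into a PL chart with values in T_pX°.

Call α *transverse* at p if some tangent vector has positive α-value on all top simplices at p. The derivative chart shows that α_p is then regular. The condition is open, and convex in the vector and in the form separately. A transverse form is therefore positive on a continuous vector field, and this field represents its combing.

Conversely, take a compact family of nowhere-zero fields, independent of the parameter near Σ, with dg positive on them there. Then there is a family of forms positive on them and equal to dg near Σ. To construct it, take linear functions in derivative charts and patch their differentials by a partition of unity.

**Claim.** If b is positive on a smooth triangulation, then W(b) is homotopic through regular forms, with fixed germ g at Σ, to a transverse form equal to dg near Σ.

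Off the vertices, W(b) is transverse, using a direction along the carrier. Near a vertex y, a direction along an edge at y works for both W(b) and the differential of its germ at y. So we can interpolate, and make the form equal to that differential near each vertex.

Let y be material. In the derivative chart, its germ is a homogeneous PL function f₀ on ℝⁿ, transverse off 0, with standard pattern. We join f₀ to a nonzero linear function through homogeneous PL functions transverse off 0.

Choose a continuous, dilation-invariant field v on which df₀ is positive. Smooth f₀ by averaging f₀∘A over matrices A near the identity. This gives a homogeneous F, smooth off 0, with dF(v)>0. The set D={F≥0}∩Sⁿ⁻¹ is a smooth domain.

Triangulate the sphere smoothly with D and ∂D full subcomplexes. Interpolate F on the fan of a fine edgewise subdivision. The interpolant increases along v, so it is joined linearly to f₀ through such functions. By Lemma 7(b), D is a PL ball. By (T4), it is smoothly isotopic to a hemisphere.

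This isotopy, followed by a linear homotopy, joins F to a linear function through homogeneous functions without critical points off 0. Interpolating this path on one sufficiently fine fan gives the required path f_t. By Lemma 7, each f_t is regular at 0.

Now use df_{tχ(p)} near y, where χ is a cutoff with small support. The derivative chart is C¹-close on each simplex to a smooth chart there. By homogeneity, transversality off y therefore persists. At t=1 the form is transverse at y too. This proves the claim.

*Existence.* Perturb g to be nonzero on all edges at Σ, and lift the perturbation. Then dg is transverse near Σ. Represent γ by a vector field on which dg is positive there, and choose a form positive on that field.

*Uniqueness.* By the lifting property, we may assume that α⁰=α¹ near Σ, and that their combings are homotopic with fixed boundary germ. Apply Lemma 9 to the segment from α⁰ to α¹. By stability, the linear homotopies from α^i to W(b^i) are regular. They have identical germs at Σ. So the combings of W(b⁰) and W(b¹) are still homotopic with a fixed germ g.

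Each b^i is positive for the order it defines, so the claim applies. We obtain transverse forms, positive on fields v₀ and v₁ that agree near Σ. By relative patching of ascending paths, these fields are homotopic relative to a neighbourhood of Σ. Forms positive on that homotopy complete the path. ∎

*Proof of Theorem B.* Invariance is Lemma 8. For existence, apply Lemma 9 to a regular form representing the combing. The cochain b is positive for its order, and W(b) is regular and homotopic to the given form. So this order on S_N is a triangulation carrying the combing.

Suppose that T and T′ carry isomorphic combings. By Lemma 2 they are ≈-equivalent to ordered second barycentric subdivisions K and K′, which are simplicial. Identify the underlying spaces by the isomorphism. Propositions 11 and 10 give K ≈ K′. ∎

If T and T′ have equally many material vertices, we can first match these by an isotopy. The proof then gives more:

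(★) *T and T′ are joined by sliding moves that never delete their common vertex set V, and no vertex outside V ever carries a loop.*

## 5. Removing one vertex

From now until §7, n ≥ 4.

**Lemma 12.** *Let CD be an ordered n-simplex, with C and D interlacing and |C|,|D| ≥ 2. Let Q≠D be a simplicial PL ball with ∂Q=∂D, and let C∗Q be ordered compatibly with CD. Attaching the pillow to C∗Q along C∗∂D is a ∼-equivalence.*

*Proof.* An interior move κ(C′,D′) of Q lifts to κ(CC′,D′). The lift is sliding if the move is, or if D′ has a vertex strictly between two vertices of C. It is inner if |D′| ≥ 2.

If D′={d} and the lift is sliding, use instead a finger at the facet CC′−c, with c∈C. Choose c to be neither the only vertex below d nor the only vertex above d. This is possible because |C| ≥ 2 and |CC′| ≥ 3. The effect on Q is the same.

By Lemma 4, replace every interior vertex of Q by a clone just above the first vertex of C. Orders of auxiliary vertices extend over C by cloning. All vertices of C∗Q now lie in one total order extending that of CD.

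By (T2), transform Q towards the simplex D, placing new vertices in the same way. Stop before the first move whose D′ has no interior vertex. All earlier moves lift. For this move D′=D, since all proper faces of D are already present. So the current ball is u∗∂D.

Lemma 1(a) now attaches the pillow by inner moves. Finally, undo the preparation of C∗Q. ∎

Let y be a material vertex of K without loops. Its star is a model y∗L. A *tether* is a vertex x of L such that:

* its star in L is x∗∂E, with n+1 distinct vertices;
* the ordered simplex E has vertices on both sides of y;
* x and y are consecutive in every simplex containing both.

Define K/x by replacing y∗L with x∗(L∖open star of x), where x takes the place of y in the order. This collapses the edge xy. The result does not depend on the orientation of that edge.

**Lemma 13.** *If x<y<x′ are tethers with disjoint stars, then K/x ∼ K/x′ and K ≈ K/x.*

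*Proof.* Give x and x′ the sign 0. The pattern on L stays standard, since their stars are subdivisions of simplices with both signs.

First make L simplicial. Subdivide all positive-dimensional faces outside the two closed stars, in decreasing dimension, and do this twice. The first round removes loops. The second makes every simplex determined by its vertices. By Lemma 2 this uses sliding moves not involving x or x′.

Next apply Lemma 5, reaching L₀=∂(xx′)∗∂E. During this stage L is simplicial, so the definitions of K/x and K/x′ continue to make sense.

Realise each move κ(C,D) of L in K by κ(yC,D) if |D| ≥ 2, and by a finger if |D|=1. These are ∼-equivalences. Their effect on K/x is as follows.

* **x∉CD.** The same operation occurs, with x in place of y.
* **x∈D.** Nothing changes. Before the move, the only relevant simplex surviving the collapse is x∗C∗(D−x)=CD. After it, the only one is the new simplex CD outside the star of y.
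* **x∈C and D={d}.** Only the snake of the finger occurs. Its inner move replaces dC by x∗d∗(C−x), which is the same simplex.
* **x∈C and |D| ≥ 2.** Before the move, no relevant simplex survives. After it, CD and x∗(C−x)∗D survive, glued along ∂C∗D. So a pillow is attached along C∗∂D.

In the last case |C| ≥ 2, since x is not deleted. Also C and D interlace, because yC and D do and y is consecutive to x. The link of C in the cone from x is the ball

Q = lk(C−x,L) ∖ open star of x,

with boundary ∂D. As D is not a face of L, Lemma 12 applies.

Thus the ∼-classes of K/x and K/x′ never change. When L=L₀, both replace the star of y by xx′∗∂E with x<x′, so they are equal. Moreover K is then obtained by subdividing the edge xx′ at y. Lemmas 2 and 1(b) give K ≈ K/x. ∎

## 6. Proof of Theorem A

Consider triangulations with a distinguished set V of vertices. We require V to contain the ideal vertices and some vertex that is middle in a top simplex. The other vertices are *extra*, and are required to have no loops. A vertex is middle in some top simplex exactly when its link has both signs. In particular, this holds for every extra vertex.

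A *site* for an extra vertex y is a facet in which both y and some p∈V are middle.

**Lemma 14.** (a) *If there are extra vertices, there is a site. If there are at least two and y₀ is one of them, there is a site for another one.*

(b) *If the two sides of a sliding move share an extra vertex, they share a site not interior to the model of the move.*

*Proof.* (a) A top simplex has at least three middle vertices. Any two remain middle in the facet obtained by deleting a third.

Suppose the required site does not exist. Then in each top simplex, the middle vertices other than y₀ are either all in V or all extra. Every facet has at least two middle vertices, of which at most one is y₀. So adjacent top simplices are of the same kind. Both kinds occur, contradicting connectedness. For the first assertion, omit y₀.

(b) Suppose not. In each non-interior facet, the middle vertices are then all in V or all extra. Facets sharing a codimension-two face are of the same kind, since that face has a middle vertex. Apply this on the boundary of the model and on each top simplex outside it. It follows that all non-interior facets are of one kind.

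To get a contradiction, we show that a surviving vertex u that is middle in AB is middle in some boundary facet (A−a)(B−b). By interlacing, choose a∈A−u and b∈B−u on the same side of u. If that side has a third vertex, we are done. Otherwise the opposite side has at least three vertices, and we replace a or b by one of these. ∎

### Patches

At a site with vertices p and y we build a *patch* containing a tether. Suppose p<y, the other case being symmetric. Apply the snake at p, and consider its simplex σ=yF.

A finger at F, with d a clone of p in F, produces the simplices yd(F−w). Passing to one of them will be called *replacing w by d*. Proceed as follows.

1. While there are vertices between p and y, replace the first of them by a clone just above p, and rename that clone p.
2. Replace each vertex above y by a clone of p placed just above y.
3. Replace each vertex below p by a clone just below p. Then do the same to p itself, and rename that clone p.

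Throughout, p is middle in the current F and represents a vertex of V. We reach a simplex yE, where E has both signs and consists of distinct new vertices of the link of y. One more finger creates a tether x, on whichever side of y we wish.

The patch π is thus inserted in the cut facet by a ∼-equivalence. Let K⟨π⟩ be the result of inserting π and collapsing its tether. This inserts a model that depends only on the site. Consequently such insertions commute with each other, being placed in series if they use the same facet. They also commute with moves whose models do not contain the site in their interior.

Tethers of different patches have disjoint stars. So inserting a second patch and applying Lemma 13 gives

K ≈ K⟨π⟩.  (2)

The vertex y has been merged into V, and all new loops are at V. Thus K⟨π⟩ is in our class and has one fewer extra vertex.

**Lemma 15.** *Apply patches until no extra vertex remains. The ∼-class c(K) of the result is independent of the choices. It is invariant under sliding moves within our class that keep V.*

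*Proof.* For independence, induct on the number k of extra vertices. Let π and π′ be two possible first patches.

* If they belong to different vertices, then K⟨π⟩⟨π′⟩=K⟨π′⟩⟨π⟩, and induction applies.
* If they belong to the same vertex and k ≥ 2, compare each with a patch for another vertex, using Lemma 14(a).
* If k=1, let K⁺ contain both patches, with tethers x<y<x′. By Lemma 13,

 K⟨π⟩ ∼ K⁺/x ∼ K⁺/x′ ∼ K⟨π′⟩.

For invariance, induct again on the number of extra vertices. If the two sides of a move share an extra vertex, apply a patch at a site from Lemma 14(b). This gives the same move with fewer extra vertices. If neither side has an extra vertex, the move is inner.

In the remaining case, K has no extra vertices and K′ subdivides a top simplex τ=uE at y. Choose u so that E has vertices on both sides of y. A finger at the facet E of yE creates a tether x′. Its star is disjoint from the tether of any patch. As in the case k=1, Lemma 13 shows that collapsing x′ represents c(K′).

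This collapse replaces the star of y by ux′∗∂E. The result is exactly a finger applied to τ in K. So c(K′)=c(K). ∎

*Proof of Theorem A.* For part 2, suppose T and T′ carry isomorphic combings. Apply Lemma 15 along the sequence (★). Its ends have no extra vertices, so T ∼ T′. The converse follows from Lemmas 1(b) and 8.

For part 1, take a simplicial triangulation carrying the combing, and subdivide until it has at least r material vertices. Let V consist of r of these and the ideal vertices. If r ≥ 1 or Γ≠∅, then V contains a vertex whose link has both signs. Patches remove all other vertices, and preserve the combing by (2).

Conversely, every top simplex has a middle vertex. If r=0, that vertex is ideal, so Γ≠∅. ∎

## 7. Dimension three without the puncture

Here we use the terminology of [BP98], and manifolds are oriented. We quote the following from [BP97, Chapter 4]; see also [Be]. Branched standard spines modulo standard sliding moves correspond to concave *traversing* fields with Γ≠∅, modulo diffeomorphism and homotopy through such fields.

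**Proposition 16.** *The map P ↦ (M(P),v(P)) is a bijection from all branched standard spines, modulo standard sliding moves, onto the concave combed 3-manifolds with Γ≠∅.*

*Proof.* We adapt the section argument of [BP98] by attaching the sections to Γ. A *tongue* is a half-disc transverse to v that meets ∂M in an arc of Γ. Digging out a thin neighbourhood of it, and rounding, leaves a concave field. Shrinking the tongue shows that the combed manifold is unchanged.

Call a finite disjoint family of tongues *complete* if every half-orbit either leaves M or meets the interior of a tongue. Digging out a complete family gives a traversing field, and hence a sliding class. Adding tongues does not change this class, since the added ones can be shrunk through complete families.

Complete families exist. As in [BP98], choose finitely many small disjoint transverse discs meeting all infinite half-orbits. Join them to Γ by thin transverse strips along disjoint generic arcs.

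Given complete families D₀ and D₁, choose two such systems of discs, disjoint from each other and from D₀∪D₁. Choose all the arcs disjoint, those of the i-th system lying in the connected set M∖D_i. This gives complete families D₀′ and D₁′ such that consecutive members of D₀, D₀′, D₁′, D₁ are disjoint. So all four give the same sliding class.

After an isotopy, a homotopy of concave fields keeps Γ fixed. Completeness is open in v, by compactness, so the sliding class is constant along the homotopy. If v is traversing, the empty family is complete. We have therefore constructed the inverse map. ∎
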